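\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\Aint}{{\cal A}_{\rm int}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Weighted Smearing Expansions for Density Matrices:\\
Uniform Convergence at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cumulant expansion of variational perturbation theory for the density matrix, once its terms are multiplied by explicit weights, converges uniformly in the temperature down to absolute zero. For Coulomb systems with an isolated ground state, the error at order $N$ is $O(e^{-cN^{1/3}})$. For confining polynomials of any degree $p$, with the smearing integrals restricted to a ball, the exponent $1/3$ becomes $(p+2)/(3p-2)$. The exponent $1/3$ is sharp for the hydrogen atom. For the stretched hydrogen molecular ion, the unweighted series about the midpoint diverges at low temperatures for every fixed trial frequency.
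\end{abstract}

\section{Introduction}

The local equilibrium properties of a quantum system are contained in its density matrix. Bachmann, Kleinert, and Pelster~\cite{bkp1,bkp2} expanded its logarithm around an adjustable harmonic oscillator, thereby extending the variational treatment of free energies~\cite{gt,fk,kl}. Every term is given by Gaussian smearing integrals over the potential, which need not be a polynomial. They evaluated the first term for the hydrogen atom, but gave no proof of convergence and no error bound.

Convergence results are available for the quartic oscillator. At a fixed temperature, Duncan and Jones~\cite{dj} obtained the error $e^{-cN^{2/3}}$ for its partition function. Arvanitis, Jones, and Parker~\cite{ajp} found $e^{-cN^{1/3}}$ for the logarithm, leaving open both the double well and the uniformity at low temperatures. Energy levels were treated in Ref.~\cite{gks}. For density matrices with Coulomb singularities, the partial averaging of Fourier path integrals converges at each fixed temperature~\cite{pre}. The rates established for such methods are powers of the number of modes~\cite{kfd}.

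In Sect.~\ref{theory} we attach weights to the cumulants of Ref.~\cite{bkp1} and state an error bound which holds at all temperatures simultaneously. It applies in any dimension, to Coulomb as well as confining potentials. The proof rests on a zero-free region for a complex coupling, which is found in Sect.~\ref{zeros} and turned into the error bound in Sect.~\ref{error}. In Sect.~\ref{appl} we use the hydrogen atom and its molecular ion to show that the rate is sharp and that the weights cannot simply be omitted.

Three devices are borrowed: the re-expansion in a mapped coupling~\cite{szj}, the logarithmic map of a disc into a thin zero-free strip~\cite{bar}, and the large-field cutoff~\cite{meu}. What has to be shown is that the strip does not shrink as the temperature goes to zero, although its endpoints become singular points of the problem.

\section{Weighted Variational Perturbation Theory}
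\label{theory}

We set $\hbar=M=1$ and write $\beta$ for the inverse temperature. The unnormalized density matrix of $H=-\frac12\nabla^2+V$ on $\mathbb{R}^d$ is
\begin{equation}
\trho(x_a,x_b)=g_\beta(x_a-x_b)\;\E\exp\Big\{-\int_0^\beta d\tau\,V(x(\tau))\Big\},
\qquad g_\beta(x)=\frac{e^{-|x|^2/2\beta}}{(2\pi\beta)^{d/2}},
\end{equation}
where $\E$ averages over Brownian bridges from $x_a$ to $x_b$~\cite{sim}. Let $V=v+W$, where $W\ge0$ is locally bounded and the singular part $v$ satisfies
\begin{equation}
\label{kato}
\nu(t)=\sup_{\beta\le t}\,\sup_{x_a,x_b}\E I\to0\quad(t\to0),
\qquad I=\int_0^\beta d\tau\,|v(x(\tau))| .
\end{equation}
Each component of $x(\tau)$ has the variance $s^2=\tau(\beta-\tau)/\beta$. In three dimensions, therefore, $\E|x(\tau)|^{-1}\le\sqrt{2/\pi}/s$, and $v=\pm1/|x|$ has $\nu(t)\le\sqrt{2\pi t}$. In the same way, (\ref{kato}) holds for any finite sum of bounded terms and Coulomb interactions. We consider two cases.
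\begin{itemize}
\item[(i)] \emph{Binding potentials:} $W=o(|x|^2)$ at infinity, and the bottom $E_0$ of the spectrum of $H$ is an isolated eigenvalue.
\item[(ii)] \emph{Confining potentials:} $W\ge b(1+|x|)^p$ for some $b>0$ and $p\ge2$.
\end{itemize}
Case (i) contains all neutral atoms and positive ions~\cite{zhi}, the nucleus being fixed and the electrons treated as distinguishable. Case (ii) contains all polynomials with a positive definite leading part, with any number of wells and with or without additional Coulomb terms.

The trial potential is $U(x)=\frac12|\Omega(x-x_{\min})|^2$, where $\Omega$ is a positive definite matrix. Its density matrix is denoted by $\trho_{\Omega,x_{\min}}$ and its path averages by $\langle\cdots\rangle$. The perturbation is
\begin{equation}
\Aint=\int_0^\beta d\tau\,V_{\rm int}(x(\tau)),\qquad
V_{\rm int}=v+(W-U)\,{\bf 1}_{|x|\le L},
\end{equation}
which for $L=\infty$ is that of Ref.~\cite{bkp1}. Its cumulants $\langle\Aint^n\rangle_c$ follow from the smearing formula derived there,
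\begin{equation}
\langle\Aint^n\rangle=\prod_{k=1}^n\Big[\int_0^\beta d\tau_k\int d^dz_k\,V_{\rm int}(z_k)\Big]
\frac{\exp\{-\frac12(z-x_{\rm cl})^TG^{-1}(z-x_{\rm cl})\}}{\sqrt{\det 2\pi G}} .
\end{equation}
Here $x_{\rm cl}$ and $G$ collect the classical path and the Green functions of the trial oscillator at the times $\tau_1,\dots,\tau_n$.

For $h>0$ and $0<\varepsilon\le1$ we define
\begin{equation}
\label{weights}
\varphi(u)=\frac1h\ln\frac{1-(1-\varepsilon)u}{1-(1-\varepsilon e^{-h})u},
\qquad w_{Nn}=\sum_{k=n}^N[u^k]\,\varphi(u)^n ,
\end{equation}
where $[u^k]$ extracts a Taylor coefficient. Since $\varphi$ has nonnegative coefficients, with $\varphi(0)=0$ and $\varphi(1)=1$, the weights lie between $0$ and $1$. Our approximation of order $N$ is
\begin{equation}
\label{approx}
\trho_N(x_a,x_b)=\trho_{\Omega,x_{\min}}(x_a,x_b)
\exp\Big\{\sum_{n=1}^N w_{Nn}\frac{(-1)^n}{n!}\langle\Aint^n\rangle_c\Big\}.
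\end{equation}
For $\varepsilon=1$ the weights are finite sums over unsigned Stirling numbers of the first kind,
\begin{equation}
\label{stirling}
w_{Nn}=\frac{n!}{h^n}\sum_{k=n}^N\genfrac{[}{]}{0pt}{}{k}{n}\frac{(1-e^{-h})^k}{k!}.
\end{equation}
They tend to $1$ as $h\to0$. The expansion of Ref.~\cite{bkp1} is thus the member $h=0$, $\varepsilon=1$, $L=\infty$ of the family (\ref{approx}).

\begin{theorem}
\label{main}
Let ${\cal B}\subset\mathbb{R}^d$ be a ball and ${\cal P}$ a compact set of trial parameters $(\Omega,x_{\min})$. There are positive constants $c,C,h_0,L_0$, depending only on $V$, ${\cal B}$, and ${\cal P}$, with the following property. For all $N\ge1$, $h\ge h_0$, and trial parameters in ${\cal P}$,
\begin{equation}
\label{bound}
\Big|\ln\frac{\trho_N(x_a,x_b)}{\trho(x_a,x_b)}+\beta e_N\Big|\le\Delta_N
\qquad\text{for all }\beta>0\text{ and }x_a,x_b\in{\cal B},
\end{equation}
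where $e_N$ is independent of $\beta,x_a,x_b$ and $|e_N|\le\Delta_N$. In case {\rm(i)} we take $\varepsilon=1$ and $L=\infty$, and
\begin{equation}
\label{d1}
\Delta_N=CN\exp\{-c\,(Ne^{-h})^{1/3}\}.
\end{equation}
In case {\rm(ii)} we take $L_0\le L<\infty$ and $\varepsilon=1/\Lambda_L$, where $\Lambda_L=1+\sup_{|x|\le L}W(x)/(1+|x|^2)$, and
\begin{equation}
\label{d2}
\Delta_N=C\Lambda_Le^{h}\exp\{-Ne^{-h}/4\Lambda_L\}+C\exp\{-cL^{1+p/2}\}.
\end{equation}
\end{theorem}

The factor $e^{-\beta e_N}$ drops out on normalization. If $\rho_N$ and $\rho$ are obtained by dividing $\trho_N$ and $\trho$ by the integrals of their diagonals over ${\cal B}$, then
\begin{equation}
\label{norm}
e^{-2\Delta_N}\le\frac{\rho_N(x_a,x_b)}{\rho(x_a,x_b)}\le e^{2\Delta_N}
\qquad\text{at every temperature.}
\end{equation}
(For an atom, the integral over all space diverges.) The limit of $-\beta^{-1}\ln\trho_N$ for $\beta\to\infty$ is $E_0+e_N$, so the ground-state energy is obtained with the same accuracy. The trial parameters may also be optimized within ${\cal P}$ by any rule, separately for each $N,\beta,x_a,x_b$. One then still has $|\ln(\trho_N/\trho)|\le(1+\beta)\Delta_N$.

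At fixed $h\ge h_0$, the error in case (i) is $O(e^{-cN^{1/3}})$. In case (ii) it tends to zero however fast $W$ grows, provided $L\to\infty$ so slowly that $\Lambda_L=O(\sqrt N)$. If $W=O(|x|^p)$, the choice $L=N^{2/(3p-2)}$ gives
\begin{equation}
\Delta_N=O\big(\exp\{-cN^{(p+2)/(3p-2)}\}\big).
\end{equation}
The exponent is $1$ for charges in a harmonic trap, $3/5$ for every quartic single or double well, and larger than $1/3$ for all degrees.

We do not compute the constants. A knowledge of $h_0$ is not required for convergence, since $h=\ln\ln N$ eventually exceeds it and costs at most a factor $1/\ln N$ in the exponents. With this choice, the single table (\ref{stirling}) serves for all potentials of case (i).

\section{Zero-Free Region}
\label{zeros}

Let $K(\beta;x_a,x_b)$ be the path integral for the complex potential $V_\delta=U+\delta V_{\rm int}$. The cumulants are generated by
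\begin{equation}
\label{gen}
\ln K=\ln\trho_{\Omega,x_{\min}}+\sum_{n\ge1}\frac{(-\delta)^n}{n!}\langle\Aint^n\rangle_c ,
\end{equation}
and $K=\trho$ for $\delta=1$, $L=\infty$. We now admit $1\le L\le\infty$ in both cases, and let $\delta$ vary in the rectangle
\begin{equation}
D_L(\eta):\qquad-\eta/\Lambda\le\Re\delta\le1+\eta\mu,\qquad|\Im\delta|\le\eta .
\end{equation}
Here $(\Lambda,\mu)=(1,L^{-2})$ in case (i), and $(\Lambda,\mu)=(\Lambda_L,1)$ in case (ii). The positive constants $c,C$ may change from line to line.

We begin with some elementary estimates. With $\sigma=\Re\delta$, write $\Re V_\delta=\sigma v+Y$. Then $Y=(1-\sigma)U+\sigma W$ for $|x|\le L$, and $Y=U$ outside. Inside the ball we have $Y\ge U-C\eta(1+|x|^2)$ if $\sigma<0$. If $\sigma>1$, we have $Y\ge\sigma W-C\eta$ in case (i) and $Y\ge W-\eta U$ in case (ii). In between, $Y$ is a convex combination of $U$ and $W$. For small $\eta$ it follows that $Y\ge-C$ always, and that
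\begin{equation}
\label{conf}
Y\ge c|x|^2-C\qquad\text{in case (ii), and in case (i) if $\sigma$ stays below a fixed $\sigma_1<1$.}
\end{equation}

Time ordering and the Markov property give $\E I^n\le n!\,\nu(\beta)^n$, which is Khas'minskii's argument~\cite{sim}. Thus $\E e^{4I}\le2$ for small $\beta$. Cutting a long bridge into short ones yields $\E e^{4I}\le Ce^{C\beta}$ for all $\beta$. By the Schwarz inequality, any set ${\cal G}$ of paths then satisfies
\begin{equation}
\label{cs}
\E\big[{\bf 1}_{\cal G}\,|e^{-\int V_\delta}|\big]\le Ce^{C\beta}\,\Prob({\cal G})^{1/2}.
\end{equation}
The majorant $e^{2I+C\beta}$ also shows that $K$ is analytic in the interior of $D_L(\eta)$. Furthermore, the reflection principle gives
\begin{equation}
\label{dev}
\Prob(\text{the bridge deviates by at least $r$ from the straight path})\le Ce^{-cr^2/\beta}.
\end{equation}
For $\frac12\le t\le1$ we obtain
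\begin{equation}
\label{gauss}
|K(t;x,y)|\le Cg_1(x-y),\qquad\text{and under (\ref{conf})}\quad
|K(t;x,y)|\le Ce^{-c(|x|^2+|y|^2)}.
\end{equation}
To see the second bound, let $|x|\ge|y|$. If $|x-y|\ge|x|/4$, it follows from the first. Otherwise the path remains at a distance at least $|x|/2$ from the origin, except with probability $Ce^{-c|x|^2}$, and we use (\ref{conf}) and (\ref{cs}).

\begin{lemma}
\label{factor}
There are $\eta,L_0,c,C>0$ such that, for $L_0\le L\le\infty$, $\delta\in D_L(\eta)$, trial parameters in ${\cal P}$, $x_a,x_b\in{\cal B}$, and all $\beta>0$,
\begin{equation}
\label{fac}
K(\beta;x_a,x_b)=g_{\min(\beta,1)}(x_a-x_b)\,\lambda^m\,Q(\beta),
\qquad m=\max(\lfloor\beta\rfloor-1,0).
\end{equation}
The number $\lambda$ is independent of $\beta,x_a,x_b$. Both $\lambda$ and $Q(\beta)$ lie in $\{z:|z|\le C,\ \Re z\ge1/C\}$, and
\begin{equation}
\label{geo}
|Q(\beta+\ell)-Q(\beta)|\le Ce^{-c\beta}\qquad(\beta\ge1,\ \ell=1,2,\dots).
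\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are, for each $j$, trial parameters, a cutoff $L_j\ge j$, and a point $\delta_j\in D_{L_j}(1/j)$ for which the assertion fails with $C=1/c=j$. Along a subsequence, the trial parameters converge and $\delta_j\to\delta_*\in[0,1]$. We reach a contradiction by proving the assertion for large $j$ with constants independent of $j$. Let $K_j$ be the corresponding kernels, and $K_*$ the kernel with the limiting parameters and $L=\infty$.

\emph{Bounded times.} Let $\beta$ and the endpoints range over bounded sets. For large $r$, the conditions $\sup|x(\tau)|\le r$ and $I\le r$ fail only with uniformly small probability. On the paths which satisfy them, the actions converge uniformly to a bounded real limit. By (\ref{cs}),
\begin{equation}
\label{local}
(K_j-K_*)/g_\beta\to0\quad\text{uniformly},\qquad c\le K_*/g_\beta\le C .
\end{equation}

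\emph{Splitting of the transfer operator.} Let $T_j$ and $T$ be the operators on $L^2(\mathbb{R}^d)$ with kernels $K_j(1;x,y)$ and $K_*(1;x,y)$. The operator $T$ is self-adjoint and nonnegative, and its kernel is strictly positive. Its norm $\lambda_*$ is an isolated eigenvalue. This holds by hypothesis if $\delta_*=1$ in case (i); in all other situations, $T$ is compact by (\ref{gauss}). By the Perron--Frobenius theorem~\cite{rs}, $\lambda_*$ is simple and has a strictly positive normalized eigenfunction $\psi$. With the projection $P$ onto $\psi$ we thus have
\[
T=\lambda_*P+T',\qquad 0\le T'\le\lambda'<\lambda_* .
\]
We claim that $T_j=X_j+Z_j$ and $T=X+Z$, where $X$ is compact and
\begin{equation}
\label{split}
\|X_j-X\|\to0,\qquad Z_j\to Z,\ Z_j^\dagger\to Z^\dagger\ \text{strongly},\qquad
\limsup\|Z_j\|\le\|Z\|<\lambda_* .
\end{equation}
When (\ref{conf}) applies, (\ref{gauss}) and (\ref{local}) give $T_j\to T$ in Hilbert--Schmidt norm, and we take $Z_j=0$.

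There remains $\delta_*=1$ in case (i), where the confinement disappears and norm convergence can fail. Here we separate off the distant region, in the spirit of the stability theory of Ref.~\cite{vh}. Let $\chi$ be the indicator of a large fixed ball, and put $X_j=\chi T_j\chi$ and $X=\chi T\chi$. The convergence statements in (\ref{split}) follow from (\ref{gauss}) and (\ref{local}) by dominated convergence. Since both $T'$ and $\chi T'\chi$ lie between $0$ and $\lambda'$,
\[
\|Z\|\le\lambda'+\lambda_*\|P-\chi P\chi\|<\lambda_*
\]
if the ball is large enough. For large $j$ we have $\frac12\le\sigma_j\le2$, and $U\ge2W$ for $|x|>L_j$. Hence $\Re V_{\delta_j}\ge\sigma_jV-C/j$ everywhere. The action $S=\int V$ is at least $-I$, so that $|e^{-\sigma_jS}-e^{-S}|\le|\sigma_j-1|e^{3I}$. Consequently
\[
|K_j(1;x,y)|\le K_*(1;x,y)+o(1)\,g_1(x-y)
\]
uniformly in $x$ and $y$. Multiplying by $1-\chi(x)\chi(y)$ gives $\|Z_j\|\le\|Z\|+o(1)$, which proves (\ref{split}).

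\emph{The leading eigenvalue.} Fix $\theta$ with $\max(\lambda',\|Z\|)<\theta<\lambda_*$. For $|z|\ge\theta$ and large $j$,
\[
z-T_j=(z-Z_j)(1-M_j),\qquad M_j=(z-Z_j)^{-1}X_j .
\]
Since $X$ is compact, (\ref{split}) implies $Z_j^kX_jZ_j^l\to Z^kXZ^l$ in norm. By the Neumann series, $M_j$ and $M_j(z-Z_j)^{-1}$ therefore converge in norm, uniformly in $|z|\ge\theta$. The limit of $1-M_j$ is $(z-Z)^{-1}(z-T)$, whose inverse is uniformly bounded outside any small disc about $\lambda_*$. For large $j$, the spectrum of $T_j$ in $|z|\ge\theta$ thus lies in that disc, and the resolvents are uniformly bounded on $|z|=\theta$. We integrate the identity
\[
(z-T_j)^{-1}=(z-Z_j)^{-1}+(1-M_j)^{-1}M_j(z-Z_j)^{-1}
\]
around the disc. The first term on the right does not contribute, so the spectral projections $P_j$ converge to $P$ in norm. They are therefore of rank one and belong to eigenvalues $\lambda_j\to\lambda_*$. Cauchy's formula on $|z|=\theta$ now gives $\|T_j^m-\lambda_j^mP_j\|\le C\theta^m$.

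\emph{The endpoints.} For $\beta\ge1$ write $\beta=m+2t$ with $\frac12\le t<1$, and let $\Phi^{a}_j=K_j(t;x_{a},\cdot)$, $\Phi^{b}_j=K_j(t;x_{b},\cdot)$. The semigroup property yields
\begin{equation}
K_j(\beta;x_a,x_b)=\int\Phi_j^a\,T_j^m\Phi_j^b
=\lambda_j^m\Big[\int\Phi_j^a\,P_j\Phi_j^b+O(e^{-cm})\Big].
\end{equation}
The last integral depends on $\beta$ only through $t$, which proves (\ref{geo}). By (\ref{gauss}) and (\ref{local}), $\Phi_j^{a,b}\to\Phi_*^{a,b}$ in $L^2$, uniformly in $t$ and the endpoints. The integral thus converges uniformly to $(\Phi_*^a,\psi)(\psi,\Phi_*^b)$, which by (\ref{local}) is bounded below by a positive constant. This locates $Q(\beta)$ for all $\beta$ above some $\beta_0$ independent of $j$. For $\beta\le\beta_0$ we use (\ref{local}) and $\lambda_j\to\lambda_*$.
\end{proof}

We fix this $\eta$ and write $D_L=D_L(\eta)$. By (\ref{geo}),
\begin{equation}
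\label{ratio}
\lambda=K(\beta+1)/K(\beta)+O(e^{-c\beta})\qquad(\beta\ge1),
\end{equation}
uniformly in $\delta$. Hence $\lambda$ and $Q$ are analytic in the interior of $D_L$ and positive for real $\delta$. Their principal logarithms are bounded independently of $\beta$ and $L$. We next compare different cutoffs, which are indicated by superscripts.

\begin{lemma}
\label{cut}
Let $\delta\in D_\infty$ and $\kappa=1$ in case {\rm(i)}, and let $\delta=1$ and $\kappa=1+p/2$ in case {\rm(ii)}. After enlarging $L_0$, we have for $L\ge L_0$ and all $\beta>0$
\begin{equation}
|\ln\lambda^L-\ln\lambda^\infty|+|\ln Q^L(\beta)-\ln Q^\infty(\beta)|\le Ce^{-cL^\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that ${\cal B}$ lies in $|x|\le L/16$. We first show that
\begin{equation}
\label{exit}
|K^L-K^\infty|/g_\beta\le Ce^{C\beta-cL^\kappa}\qquad(\beta\le L^\kappa).
\end{equation}
Only paths which leave the ball $|x|\le L$ contribute to the difference. In case (i), (\ref{exit}) is then immediate from (\ref{cs}) and (\ref{dev}).

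In case (ii), such a path crosses the shell $L/2\le|x|\le L$. For both cutoffs we have $Y\ge cL^p$ in the shell and $Y\ge0$ elsewhere. If the crossing lasts longer than $s=L^{1-p/2}$, the weight of the path is at most $e^{I-cL^\kappa}$. Otherwise the path moves by $L/2$ within a time $s$. Represent it as the straight path plus $\xi(\tau)-\tau\xi(\beta)/\beta$, with a Brownian motion $\xi$. Then either $\xi$ moves by $L/8$ within a time $s$, or $\min(s/\beta,1)|\xi(\beta)|\ge L/8$. These events have probability at most $C(1+\beta/s)e^{-cL^2/s}$. Since $L^2/s=L^\kappa$ and $\beta/s\le L^p$, (\ref{cs}) again gives (\ref{exit}).

Lemma~\ref{factor} implies $|K^\infty|/g_\beta\ge ce^{-C\beta}$. For a sufficiently small constant $\alpha>0$ it follows that
\[
K^L/K^\infty=1+O(e^{-cL^\kappa})\qquad(\beta\le\alpha L^\kappa+2).
\]
Equation (\ref{ratio}) at $\beta=\alpha L^\kappa$ gives the assertion for $\lambda$. Then (\ref{fac}) gives it for $Q(\beta)$ with $\beta\le\alpha L^\kappa+2$, and (\ref{geo}) extends it to all larger $\beta$.
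\end{proof}

\section{Error Bound}
\label{error}

We can now prove Theorem~\ref{main}. For a function $F(\delta)$ analytic at the origin, let $\Sigma_NF$ be the $N$th Taylor polynomial of $F(\varphi(u))$, evaluated at $u=1$. By (\ref{weights}), this operation replaces $\delta^n$ by $w_{Nn}$. Equations (\ref{approx}), (\ref{gen}), and (\ref{fac}) thus give
\begin{equation}
\label{lin}
\ln\trho_N=\ln g_{\min(\beta,1)}+m\,\Sigma_N\ln\lambda+\Sigma_N\ln Q .
\end{equation}

Take $\varepsilon=1/\Lambda$ and $\zeta=\frac12\mu\varepsilon e^{-h}$. The function $e^{h\varphi(u)}$ is a real M\"obius map without a pole in $|u|\le1+\zeta$. It maps this disc onto a disc with a real diameter, whose endpoints satisfy
\[
e^{h\varphi(-1-\zeta)}\ge\frac1{1+2\varepsilon},\qquad
e^{h\varphi(1+\zeta)}\le\frac{\varepsilon}{\varepsilon e^{-h}-\zeta}=\frac{e^h}{1-\mu/2}\le e^{h+\mu}.
\]
For $|u|\le1+\zeta$ we therefore have
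\begin{equation}
-2\varepsilon/h\le\Re\varphi(u)\le1+\mu/h,\qquad|\Im\varphi(u)|<\pi/2h .
\end{equation}
If $h\ge h_0=3/\eta$, the open disc $|u|<1+\zeta$ is mapped into the interior of $D_L$. Let $F^L$ stand for $\ln\lambda^L$ or $\ln Q^L$. For $L_0\le L<\infty$, Cauchy's estimates give
\begin{equation}
\label{cauchy}
|\Sigma_NF^L-F^L(1)|\le C\sum_{k>N}(1+\zeta)^{-k}\le\frac C\zeta\,e^{-N\zeta/2}.
\end{equation}

In case (ii) we have $\zeta=e^{-h}/2\Lambda_L$. Adding the estimate of Lemma~\ref{cut}, we find that $|\Sigma_NF^L-F^\infty(1)|$ is bounded by (\ref{d2}).

In case (i) the approximation contains no cutoff, and $L$ serves only as an auxiliary parameter. We choose $L=(Ne^{-h})^{1/3}$, so that $\zeta=L/2N$. If $L\ge L_0$, Lemma~\ref{cut} bounds $(F^L-F^\infty)\circ\varphi$ by $Ce^{-cL}$ in the unit disc. The same bound then holds for each of its Taylor coefficients. Together with (\ref{cauchy}), this yields
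\[
|\Sigma_NF^\infty-F^\infty(1)|\le C(N+2)e^{-cL}+CNe^{-L/4},
\]
which is bounded by (\ref{d1}). If $L<L_0$, the trivial bound $C(N+2)$ suffices.

In either case, let $-e_N$ be the error of $\Sigma_N\ln\lambda$ in (\ref{lin}). It does not depend on $\beta$ or on the endpoints. Since $|m-\beta|\le2$, we arrive at (\ref{bound}) after enlarging $C$. \qed

\section{Electron Distribution in Hydrogen Atom and Molecular Ion}
\label{appl}

Consider first the hydrogen atom, $V=-1/|x|$ in three dimensions, with $\varepsilon=1$ and $L=\infty$. Its pair distribution function $(2\pi\beta)^{3/2}\trho(x,x)$ was computed to first order in Ref.~\cite{bkp1} and compared with the results of Storer~\cite{sto}. Theorem~\ref{main} continues that calculation to a convergent sequence, for isotropic as well as anisotropic trial oscillators. By (\ref{norm}), the normalized electron distribution in ${\cal B}$ is obtained to $k$ digits at all temperatures from $O(k^3)$ cumulants. A nuclear charge can be scaled into $x$, $\beta$, and $\Omega$, so the same order suffices for every coupling strength.

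The exponent $1/3$ cannot be improved, either with the weights (\ref{stirling}) or without them.

\begin{theorem}
\label{sharp}
For the hydrogen atom, fix the trial oscillator, the endpoints, and $h\ge0$. There is an $A<\infty$ such that
\begin{equation}
\label{lower}
\sup_{\beta>0}\frac{|\ln(\trho_N/\trho)|}{1+\beta}>e^{-AN^{1/3}}\qquad\text{for infinitely many }N.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that (\ref{lower}) is false for some $A>0$. We derive an upper bound on $A$, writing $C_A$ for those constants which depend on it. The Taylor coefficients of $F(u)=\ln K|_{\delta=\varphi(u)}$ are $F_k=\ln(\trho_k/\trho_{k-1})$, so that
\[
|F_k|\le C_A(1+\beta)\,e^{-Ak^{1/3}}\qquad(k\ge1),
\]
the first few being covered by Lemma~\ref{factor}. The series represents $F$ on $[0,1)$, where $F$ is real analytic. We use $k^je^{-Ak^{1/3}/2}\le(3j)!\,(2/A)^{3j}$ and $(3j)!/j!\le(3j)^{2j}$ to bound the derivatives at $u=1$ from the left:
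\[
|F^{(j)}(1)|/j!\le C_A(1+\beta)\,(72j^2/A^3)^j\qquad(j\ge1).
\]
Now let $\beta=J$ be a large integer, and put $r=A^3/144J^2$. For $|u-1|\le r$, the polynomial $\Pi(u)=\sum_{j=1}^JF^{(j)}(1)(u-1)^j/j!$ satisfies
\[
|\Pi(u)|\le C_A(1+J)\sum_{j=1}^J2^{-j}j^2/J^2\le1 .
\]
The function $\exp\Pi(\varphi^{-1}(\delta))$ is therefore analytic and bounded by $e$ for $|\delta-1|\le cr$. At $\delta=1$ it has the same first $J$ derivatives as $K/\trho$. Cauchy's estimate gives
\begin{equation}
\label{up}
\trho^{-1}\,\partial_\delta^JK\big|_{\delta=1}\le e\,J!\,(cr)^{-J}\le(CJ^3/A^3)^J .
\end{equation}

The left side equals $\E[e^I(I+\int U)^J]/\E e^I$, which is at least $ce^{-CJ}\,\E(\int U)^J$. Let $\bar x$ be the path average of one component of $x(\tau)-x_{\min}$. Then $\int U\ge c\beta\bar x^2$, and $\bar x$ is Gaussian with variance $\beta/12$. Hence $\E(\int U)^J\ge(c\beta^2)^JJ!$. The left side of (\ref{up}) is thus at least $(cJ^3)^J$, which forces $A^3\le C/c$.
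\end{proof}

The role of the weights becomes visible in the molecular ion with protons at $\pm{\bf R}$,
\begin{equation}
\label{ion}
V(x)=-\frac1{|x-{\bf R}|}-\frac1{|x+{\bf R}|},\qquad R=|{\bf R}| .
\end{equation}
We consider the density at the midpoint $x_a=x_b=0$ and the isotropic trial potential $U=\frac12\Omega^2|x|^2$. By symmetry, its center $x_{\min}=0$ solves the extremality condition of Ref.~\cite{bkp1} in every order.

\begin{theorem}
\label{diverge}
There is an $R_0$ such that, for $R\ge R_0$ and $\beta\ge R^2$, the unweighted series $\sum_n(-1)^n\langle\Aint^n\rangle_c/n!$ for this density diverges for every $\Omega\ge0$.
\end{theorem}

\begin{proof}
Suppose that it converges along a sequence of triples $(R,\beta,\Omega)$ with $R\to\infty$ and $\beta\ge R^2$. Then (\ref{gen}) defines $f=\beta^{-1}\ln K$ as an analytic function in $|\delta|<1$. The bound on $\nu(t)$ does not depend on $R$, so $\Re f\le C$ along the sequence. Put
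\[
\alpha=(1+\Omega^2R^2/2)^{-1},\qquad\delta=1-\alpha s .
\]
The disc $|s-1|<1$ is mapped into $|\delta|<1$, and the Hamiltonian becomes
\[
H_s=-\tfrac12\nabla^2+(1-\alpha)\,s\,|x|^2/R^2+(1-\alpha s)V .
\]

We first bound $f$ from below for real $s\in(0,2)$. Jensen's inequality gives $K(R;0,y)\ge e^{-CR}$ for $|y|\le2R$. Let $\psi$ be normalized and supported in this ball, with $0\le\psi\le C$. The positivity of the kernel and the spectral theorem yield
\begin{equation}
\label{trial}
K(\beta;0,0)\ge ce^{-2CR}\big(\psi,e^{-(\beta-2R)H_s}\psi\big)
\ge c\exp\{-2CR-(\beta-2R)(\psi,H_s\psi)\}.
\end{equation}
A bump of width $\sqrt R$ at the origin has $(\psi,H_s\psi)=O(1/R)$, so that $\liminf f(s)\ge0$. At $s=1/8$ the effective charge is $\delta\ge7/8$, and the atomic energy $-\frac12(7/8)^2$ lies below $-1/4$. A fixed function of compact support, centered on one proton, then achieves $(\psi,H_s\psi)\le-\frac14+\frac18+o(1)$. Thus
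\begin{equation}
\label{eighth}
\liminf f(1/8)\ge1/8 .
\end{equation}

Next let $1\le s<2$. Choose a smooth partition $\chi_0^2+\chi_+^2+\chi_-^2=1$, where $\chi_\pm$ equals $1$ within a distance $\sqrt R$ of $\pm{\bf R}$ and vanishes beyond $2\sqrt R$. The localization identity~\cite{cfks} reads
\[
H_s=\sum_i\chi_iH_s\chi_i-\tfrac12\sum_i|\nabla\chi_i|^2,
\]
and its last term is $O(1/R)$. On the support of $\chi_0$ the potential is at least $-2/\sqrt R$. On the supports of $\chi_\pm$ the energy is at least $(1-\alpha)s-\frac12\max(\delta,0)^2-o(1)$. This is $\ge-o(1)$, because $\delta\le1-\alpha$. Hence $H_s\ge-o(1)$, and
\[
K(\beta;0,0)\le\|K(1;0,\cdot)\|_2^2\,e^{o(\beta)}\le Ce^{o(\beta)}.
\]
Together with (\ref{trial}), this shows that $f(s)\to0$ on $[1,2)$.

Since $\Re f\le C$ and $f(1)\to0$, the functions $f$ are locally uniformly bounded in $|s-1|<1$. By Vitali's theorem they tend to zero in the whole disc, which contradicts (\ref{eighth}).
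\end{proof}

The obstruction is the transfer of the electron from the trial oscillator to the protons as $\delta$ increases. It produces zeros of $K$ in the unit disc, which the map (\ref{weights}) avoids. The potential (\ref{ion}) belongs to case (i), so for each $R$ and $\Omega>0$ the same cumulants, weighted with $h\ge h_0$, converge uniformly in the temperature.

Theorem~\ref{diverge} concerns a frequency which is kept fixed as the order grows. It does not decide whether an order-dependent optimization alone can make the unweighted series converge uniformly, a question raised for the quartic oscillator in Ref.~\cite{ajp}. The weighted series attains the uniformity sought there for the density matrix itself, and includes the double well and the Coulomb problem.

\end{document}
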